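\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\uhr}{\!\upharpoonright\!}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\non}{non}

\begin{document}

\title[Luzin fields and the powers of a Luzin set]{Luzin fields\\
and the powers of a Luzin set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which of two familiar strengthenings of the notion of a Luzin
set follow from the mere existence of such a set. Using triangular arrays of
binary words we prove in ZFC that if there is a Luzin set, then some real
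closed subfield of $\R$ is a Luzin set. On the other hand, the existence of a
Luzin set does not imply the existence of a strongly Luzin set. In fact, for
every $n\ge1$ it is consistent that there is an $n$-Luzin set of size
continuum while there is no $(n+1)$-Luzin set.
\end{abstract}

\subjclass[2020]{Primary 03E35, Secondary 03E05, 03E17, 54H05}
\keywords{Luzin set, strongly Luzin set, Cohen real, real closed field}

\maketitle

\section*{Introduction}

A Luzin set is an uncountable set of reals which has countable intersection
with every meagre set. Under the continuum hypothesis such sets are built by
diagonalisation, and the construction leaves room for additional demands.
One may ask that the set be closed under algebraic operations, cf.\
\cite{EKM,MZ}. One may also ask that tuples of distinct points be as generic
as single points are. If this holds for $n$-tuples the set is called
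\emph{$n$-Luzin}, and if it holds for all $n$ the set is \emph{strongly Luzin}
(the definitions are in Section~\ref{sec:prel}). In this note we investigate
what remains of these two possibilities when all we know is that some Luzin
set exists, so that the meagre sets cannot be listed in advance.

Both questions have a background. Todor\v{c}evi\'c \cite{Tod} derived a very
strong colouring of the pairs of countable ordinals from a strongly Luzin
set. Kojman, Rinot and Stepr\=ans \cite{KRS} showed that such a colouring
exists if and only if there is a non-meagre set of size $\aleph_1$, and by a
theorem of Shelah the latter does not imply that there is a Luzin set, cf.\
\cite{JS}. These results leave open whether strongly Luzin sets are any harder
to obtain than Luzin sets, and we know of no earlier separation of the two.
The algebraic question goes back, as far as we can trace it, to Michalski and
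\.Zeberski \cite{MZ}, who work with arbitrary $\sigma$-ideals and a more
liberal definition. They prove that a Luzin set can always be traded for a
linearly independent one. For subgroups the problem is harder, because a
subgroup cannot be found by thinning out the given set.

The two answers turn out to be opposite. From any Luzin set we obtain a Luzin
subgroup of $\R$, and even a real closed Luzin field
(Theorem~\ref{thm:field}). But for every $n\ge 1$ there is a model with an
$n$-Luzin set of size $2^{\aleph_0}$ and without $(n+1)$-Luzin sets
(Theorem~\ref{thm:separation}). In particular, a Luzin set does not yield a
strongly Luzin set (Corollary~\ref{cor:strongly}).

The positive result rests on a way of unfolding one Cohen real into a set of
Cohen reals which is so thick that it can receive the values of countably many
prescribed functions at a common argument. This refines the well-known
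description of meagre sets by interval partitions, cf.\ \cite[Section~5]{Bla}.
For the negative result we separate the entries of tuples by a chain of
countable models, an idea that we take from Baumgartner \cite{Bau} and
Abraham, Rubin and Shelah \cite{ARS}. We combine it with a forcing whose
conditions are controlled by a measure estimate, although the property to be
preserved is one of category.

The three sections ask for different amounts of background. Section~1
introduces the arrays of words and uses only calculus and the notion of a
meagre set. Section~2 collects the basic facts on $n$-Luzin sets and
constructs the Luzin field. Section~3 contains the separation results. It can
be read without Section~1, but it assumes familiarity with elementary
submodels and finite support iterations, for which we refer to \cite{Kun,BJ}.

\section{Arrays of binary words}

Think of a binary word as an instruction which prescribes a block of
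consecutive digits of a real number. We arrange infinitely many instructions,
concerning blocks that lie further and further out, in a triangle:
$$
\begin{matrix}
w_0\\
w_1&w_2\\
w_3&w_4&w_5\\
\vdots&\vdots&\vdots&\ddots
\end{matrix}
$$
We shall be interested in the reals that obey at least one instruction from
almost every row. The rows and the columns have separate tasks. If the array is
generic, then in infinitely many rows \emph{every} instruction leads out of a
given compact nowhere dense set, so it does not matter which one is obeyed.
This leaves us free to reserve the $k$th column for the $k$th of countably many
functions, and to choose one argument at which each function obeys its own
column.

For $m\in\omega$ and a binary word $w$ of length $|w|$ let
$\bar w=\sum_{i<|w|}w(i)2^{-i-1}$ and
$$
E(m,w):=\bigcup_{k\in\mathbb{Z}}
\left[\,2^{-m}(k+\bar w),\ 2^{-m}(k+\bar w+2^{-|w|})\,\right].
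$$
We call the intervals in this union the \emph{pieces} of $E(m,w)$. They have
length $2^{-m-|w|}$, and each dyadic interval $[k2^{-m},(k+1)2^{-m}]$ contains
one of them. Extending $w$ shrinks all the pieces.

If $F\subset\R$ is compact and nowhere dense and $m$ is given, then there is a
word $w$ with $E(m,w)\cap F=\emptyset$. Indeed, only finitely many dyadic
intervals of length $2^{-m}$ meet $F$. We go through them one by one, each time
extending the word until the piece in the current interval misses $F$.

\begin{defi}\label{defi:array}
An \emph{array} is a sequence $x=(w_i\mid i\in\omega)$ of binary words. The
set $\Omega$ of all arrays carries the product of the discrete topologies, so
it is homeomorphic to $\omega^\omega$. The $j$th \emph{row} is the set of
indices
$$I_j:=\{j(j+1)/2+k\mid k\le j\},$$
and the index $j(j+1)/2+k$ is said to lie in \emph{column} $k$. Given
$x\in\Omega$ we put
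$$m_0:=0,\qquad m_{i+1}:=m_i+|w_i|+2i+3,\qquad E_i(x):=E(m_i,w_i),$$
and we define
$$
B_x:=\Big\{t\in\R\ \Big|\ t\in\bigcup_{i\in I_j}E_i(x)
\text{ for all but finitely many }j\Big\}.
$$
\end{defi}

The $2i+3$ unused digits after the $i$th block will absorb the distortion
caused by the functions. Call a real function \emph{regular} if its domain is
an open subset of $\R$ and it has a continuous derivative without zeros.

\begin{lm}\label{lm:array}
The sets $B_x$ have the following two properties.
\begin{enumerate}[(i)]
\item \emph{Genericity:} If $F\subset\R$ is meagre, then the set
$\{x\in\Omega\mid B_x\cap F\neq\emptyset\}$ is meagre in $\Omega$.
\item \emph{Thickness:} Let $x\in\Omega$, let $\mathcal F$ be a countable
family of regular functions and let $P\subset\R$ be countable. Then there is
$g\in\R\setminus P$ such that $f(g)\in B_x$ for every $f\in\mathcal F$ with
$g\in\dom f$.
\end{enumerate}
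\end{lm}

\begin{proof}
For (i) we may assume that $F$ is compact and nowhere dense, as every meagre
set is covered by countably many such sets. For $r\in\omega$ let $G_r$ be the
set of arrays $x$ for which there is $j\ge r$ with $E_i(x)\cap F=\emptyset$ for
all $i\in I_j$. This set is open, because $E_i(x)$ depends only on
$w_0,\ldots,w_i$. It is also dense. Given finitely many words, add arbitrary
words until a row $j\ge r$ is about to begin, and then choose the words of that
row in turn by the observation preceding Definition~\ref{defi:array}. If $x$
belongs to every $G_r$, then infinitely many rows miss $F$ altogether, and so
$B_x\cap F=\emptyset$.

For (ii) we may assume that $\mathcal F$ and $P$ are non-empty and write
$\mathcal F=\{f_k\mid k\in\omega\}$ and $P=\{p_i\mid i\in\omega\}$. We construct
closed intervals $J_0\supset J_1\supset\cdots$ such that $J_i$ has length
$|J_i|=2^{i-m_i}$, starting with $J_0=[0,1]$. Suppose that $J_i$ has been chosen
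and that $i$ lies in column $k$. The next interval has to have length
$$\lambda:=2^{i+1-m_{i+1}}=2^{-2-i-m_i-|w_i|}.$$
Say that $i$ is \emph{active} if $J_i\subset\dom f_k$ and
$$2^{1-i}\le|f_k'(t)|\le 2^{i-1}\qquad\text{for all }t\in J_i.$$
In this case $f_k$ is monotone on $J_i$ and maps it onto an interval of length
at least $2\cdot2^{-m_i}$. That interval contains a dyadic interval of length
$2^{-m_i}$ and therefore a piece of $E_i(x)$. Let $J$ be the pre-image of this
piece in $J_i$. It is a closed interval, and
$$|J|\ge 2^{1-i}\cdot 2^{-m_i-|w_i|}=8\lambda.$$
If $i$ is not active we put $J:=J_i$, and then $|J|\ge4\lambda$. In both cases
$J$ contains two disjoint closed intervals of length $\lambda$. Let $J_{i+1}$
be one of them which does not contain $p_i$.

The lengths of the $J_i$ tend to $0$, so they have a unique common point $g$,
and $g\notin P$. Suppose that $g\in\dom f_k$. On some neighbourhood of $g$ the
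function $|f_k'|$ is bounded and bounded away from $0$. Hence all sufficiently
large indices $i$ in column $k$ are active, and for these we have
$f_k(g)\in E_i(x)$. As column $k$ meets every row $j\ge k$, it follows that
$f_k(g)\in B_x$.
\end{proof}

\section{Luzin sets and Luzin fields}

\subsection{Preliminaries on Luzin sets}\label{sec:prel}

Let $X$ be a non-empty Polish space without isolated points. A tuple is
\emph{injective} if its entries are distinct, and two tuples are
\emph{disjoint} if they have no entry in common.

\begin{defi}
Let $n\ge1$. An uncountable set $L\subset X$ is \emph{$n$-Luzin} if for every
meagre set $F\subset X^n$ there is a countable set $E\subset X$ such that $F$
contains no injective $n$-tuple from $L\setminus E$. It is a \emph{Luzin set}
if it is $1$-Luzin, and it is \emph{strongly Luzin} if it is $n$-Luzin for all
$n$.
\end{defi}

By considering a maximal disjoint family one sees that $L$ is $n$-Luzin just in
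case no uncountable family of pairwise disjoint injective $n$-tuples from $L$
is meagre in $X^n$. It suffices to check the definition for closed nowhere
dense sets $F$. An uncountable subset of an $n$-Luzin set is $n$-Luzin, and
adding countably many points does no harm either. An $(n+1)$-Luzin set is
$n$-Luzin, as we see by passing from $F$ to $F\times X$.

For questions of existence the choice of $X$ is irrelevant. Every such space
has a dense $G_\delta$ subset homeomorphic to $\omega^\omega$, a Luzin set has
only countably many points outside this subset, and passing to it does not
change the notion of meagreness in any finite power. We shall use $\Omega$ and
$\R$ in this section and $2^\omega$ in the next one.

Under CH there is a strongly Luzin set: choose $\omega_1$ many points, each of
them Cohen generic over a countable model that contains the earlier points and
the corresponding initial segment of an enumeration of the reals.

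\subsection{Luzin fields}

We now apply the arrays. The field will be built by adjoining one transcendental
at a time, and a single point of the given Luzin set will take care of all the
numbers that enter the field at that step.

\begin{thm}\label{thm:field}
The following statements are equivalent.
\begin{enumerate}[a)]
\item There is a Luzin set.
\item Some additive subgroup of $\R$ is a Luzin set.
\item Some real closed subfield of $\R$ is a Luzin set.
\end{enumerate}
\end{thm}

\begin{proof}
Only the implication from a) to c) needs a proof. Let
$\{x_\alpha\mid\alpha<\omega_1\}$ be an injectively enumerated Luzin subset of
$\Omega$. We define an increasing chain $(K_\alpha\mid\alpha<\omega_1)$ of
countable subfields of $\R$, each of which contains all reals that are
algebraic over it. Let $K_0$ be the field of real algebraic numbers, and take
unions at limit stages.

Given $K_\alpha$, let $\mathcal F_\alpha$ be the family of those regular
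functions whose graph has the form
$$\{(s,t)\in U\times V\mid p(s,t)=0\},$$
where $p\in K_\alpha[X,Y]$ and $U,V$ are open intervals with rational
endpoints. This family is countable. By Lemma~\ref{lm:array}(ii) there is
$g_\alpha\in\R\setminus K_\alpha$ such that $f(g_\alpha)\in B_{x_\alpha}$
whenever $f\in\mathcal F_\alpha$ is defined at $g_\alpha$. Let $K_{\alpha+1}$
be the field of all reals that are algebraic over $K_\alpha(g_\alpha)$.

\medskip\noindent
{\bf Claim.} $K_{\alpha+1}\setminus K_\alpha\subset B_{x_\alpha}$.

\begin{proof}[Proof of the Claim]
Let $z\in K_{\alpha+1}\setminus K_\alpha$. Choose a non-zero polynomial
$p\in K_\alpha[X,Y]$ of least total degree with $p(g_\alpha,z)=0$. Both
$g_\alpha$ and $z$ are transcendental over $K_\alpha$, so both variables occur
in $p$. The two partial derivatives of $p$ are therefore non-zero polynomials
of smaller degree, and neither of them vanishes at $(g_\alpha,z)$. By the
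implicit function theorem there are rational intervals $U\ni g_\alpha$ and
$V\ni z$ such that the zero set of $p$ in $U\times V$ is the graph of a regular
function $f$ on $U$. Then $f\in\mathcal F_\alpha$ and
$z=f(g_\alpha)\in B_{x_\alpha}$.
\end{proof}

The union $K$ of the chain is uncountable. It contains all reals that are
algebraic over it, so it is real closed. Let $F\subset\R$ be meagre. By
Lemma~\ref{lm:array}(i) and the choice of the $x_\alpha$ there is
$\delta<\omega_1$ such that $B_{x_\alpha}\cap F=\emptyset$ for all
$\alpha\ge\delta$. The Claim now gives $K\cap F\subset K_\delta$, which is
countable.
\end{proof}

\begin{rem}
An uncountable field $K\subset\R$ is never $2$-Luzin, since the pairs $(z,z+1)$
lie on a line. One might still hope to adapt the construction so that suitably
selected points become mutually generic. But the construction can only adjust
the new point $g_\alpha$, while a pair is driven into a dense open subset of the
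plane by adjusting both of its entries. The next section shows that this
obstacle cannot be removed.
\end{rem}

\section{Separating the degrees of the Luzin property}

We fix $n\ge1$ and work in the Cantor space $2^\omega$, with its usual
probability measure $\mu$. The first subsection restates the Luzin property in
terms of models. The next two describe a forcing which prevents a given set
from being $(n+1)$-Luzin and keeps another given set $n$-Luzin. In the fourth we
iterate this forcing.

\subsection{Generic tuples}

By a \emph{model} we mean a countable elementary submodel of $H(\omega_2)$. A
tuple $u\in(2^\omega)^k$ is \emph{generic} over $M$ if it belongs to every dense
open subset of $(2^\omega)^k$ that is coded in $M$. This does not depend on the
order of the entries.

\begin{lm}\label{lm:generic}
Let $M\subset N$ be models.
\begin{enumerate}[(i)]
\item If $L\in M$ is $n$-Luzin, then every injective tuple of at most $n$
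points of $L\setminus M$ is generic over $M$.
\item If $u\in N$ is generic over $M$ and $v$ is generic over $N$, then the
concatenation of $u$ and $v$ is generic over $M$.
\end{enumerate}
\end{lm}

\begin{proof}
For (i), let $D$ be a dense open set coded in $M$. By elementarity the countable
set $E$ belonging to the complement of $D$ can be found in $M$, and then
$E\subset M$.

For (ii), let $D$ be a dense open subset of the product space, coded in $M$.
For each basic open set $b$ of the second factor, the set of those $u'$ for
which the section $D_{u'}$ meets $b$ is dense, open and coded in $M$. So the
open set $D_u$ is dense. It is coded in $N$, hence $v\in D_u$.
\end{proof}

The proof of (ii) applies equally to transitive models of ZFC.

\subsection{Covering with small boxes}\label{sec:boxes}

In this subsection and the next one we assume CH, and we are given an $n$-Luzin
set $L$ and a Luzin set $Y$. The two sets may overlap or coincide.

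Fix a continuous increasing chain $(M_\xi\mid\xi<\omega_1)$ of models with
$L,Y\in M_0$ and $M_\xi\in M_{\xi+1}$, whose union contains $H(\omega_1)$. This
is where CH is used. The \emph{rank} of a point $z\in2^\omega\setminus M_0$ is
the unique $\xi$ with $z\in M_{\xi+1}\setminus M_\xi$. Since $Y$ is uncountable
and $M_\xi$ is a countable element of $M_{\xi+1}$, the set $Y$ has points of
every rank. For each $\alpha<\omega_1$ we choose a tuple
$$
y^\alpha=(y^\alpha_0,\ldots,y^\alpha_n)\in Y^{n+1}
\quad\text{such that $y^\alpha_i$ has rank }\omega\cdot\alpha+i,
$$
and we let $T:=\{y^\alpha\mid\alpha<\omega_1\}$. This is an uncountable family of
pairwise disjoint injective tuples, and our aim is to make it meagre.

A \emph{box of order $\ell$} is a product $b=b_0\times\cdots\times b_n$ in which
each \emph{side} $b_i\subset2^\omega$ is the basic open set given by a word of
length $\ell$. Thus $\mu(b_i)=2^{-\ell}$. Boxes and other basic open sets are
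identified with the finite tuples of words that code them.

\begin{defi}
The forcing $\Q(L,Y)$ consists of all triples $p=(s_p,m_p,A_p)$ such that
\begin{enumerate}[1)]
\item $m_p\in\omega$ and $s_p$ is a function whose domain is a subset of $m_p$;
\item $s_p(\ell)$ is a box of order $\ell$ for every $\ell\in\dom s_p$;
\item $A_p$ is a finite subset of $T$.
\end{enumerate}
We let $q\le p$ if $m_q\ge m_p$, $s_q\uhr m_p=s_p$, $A_q\supset A_p$, and no
box $s_q(\ell)$ with $\ell\ge m_p$ contains a member of $A_p$.
\end{defi}

A condition has at most one box of each order, and it may skip orders. So by
raising $m_p$ we can promise that the sides of all future boxes have small
total measure.

We shall need an explicit criterion for compatibility. If $m_p\ge m_q$, then $p$
and $q$ are compatible if and only if
\begin{equation}\label{eq:comp}
s_p\uhr m_q=s_q\quad\text{and}\quad
s_p(\ell)\cap A_q=\emptyset\ \text{ for all }\ell\in\dom s_p\setminus m_q.
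\end{equation}
Necessity is immediate from the definition of the order, and if \eqref{eq:comp}
holds then $(s_p,m_p,A_p\cup A_q)$ is a common extension. The set $T$ does not
occur in \eqref{eq:comp}, so a model can recognise the compatibility of two of
its conditions without knowing the forcing.

\begin{lm}\label{lm:kill}
The forcing $\Q(L,Y)$ is $\sigma$-centred and has size $\aleph_1$. It forces that
$T$ is meagre, and hence that $Y$ is not $(n+1)$-Luzin.
\end{lm}

\begin{proof}
Finitely many conditions with the same first two components have a common
extension. Let $G$ be generic, let $s:=\bigcup_{p\in G}s_p$, and for $k\in\omega$
let $W_k$ be the union of the boxes $s(\ell)$ with $\ell\ge k$. If $p$ is a
condition and $U$ is a non-empty open set, then $U\setminus A_p$ contains boxes
of all sufficiently large orders, and any one of them can be added to $p$.
Therefore each $W_k$ is dense and open. Every $y\in T$ belongs to $A_p$ for some
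$p\in G$, and then $y\notin W_{m_p}$. So $T$ is disjoint from the comeagre set
$\bigcap_k W_k$.
\end{proof}

\subsection{Preserving an $n$-Luzin set}

The following proposition is the heart of the separation. A tuple from $L$
occupies at most $n$ ranks, whereas each member of $T$ occupies $n+1$ ranks. So
each member of $T$ has a spare entry, and it is enough to keep the new boxes
away from that entry.

\begin{prp}\label{prp:preserve}
The forcing $\Q(L,Y)$ preserves that $L$ is $n$-Luzin.
\end{prp}

\begin{proof}
Let $\dot D$ be a name for a dense open subset of $(2^\omega)^n$. For each basic
open set $v\subset(2^\omega)^n$, the conditions $p$ that force $u\subset\dot D$
for some basic open set $u\subset v$ are dense. Choose a maximal antichain of
them, choose such a set $u$ for each of its members, and let $R$ be the set of
all the pairs $(p,u)$ obtained in this way as $v$ varies. By the countable chain
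condition $R\in H(\omega_1)$. Hence $R\in M_\xi$ for some ordinal of the form
$\xi=\omega\cdot\beta$. We show that every injective $n$-tuple $x$ from
$L\setminus M_\xi$ is forced to lie in $\dot D$. As $M_\xi$ is countable, this
proves the proposition.

Fix such a tuple $x$ and a condition $q=(s,m,A)$. It suffices to find
$(p,u)\in R$ such that $x\in u$ and $p$ is compatible with $q$. Put
$$A_0:=\{y^\alpha\in A\mid\alpha<\beta\}\quad\text{and}\quad q_0:=(s,m,A_0).$$
Then $q_0\in M_\xi$. Let $a^1,\ldots,a^r$ be the remaining members of $A$. All
their entries have rank at least $\xi$. For each $j$ choose $i_j\le n$ such that
the rank of
$$z_j:=a^j_{i_j}$$
is not the rank of any entry of $x$.

\medskip\noindent
{\bf Claim 1.} The tuple $(z_1,\ldots,z_r,x)$ is generic over $M_\xi$.

\begin{proof}[Proof of Claim 1]
Group the entries according to their ranks, all of which are at least $\xi$. The
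$z_j$ have pairwise distinct ranks. So the group of rank $\eta$ is either a single
point of $Y$ or an injective tuple of at most $n$ points of $L$. It lies in
$M_{\eta+1}$, and it is generic over $M_\eta$ by Lemma~\ref{lm:generic}(i).
Concatenating the groups in the order of their ranks and applying
Lemma~\ref{lm:generic}(ii) each time, we obtain the Claim.
\end{proof}

For a condition $p$ and $1\le j\le r$ let
$$
Z_j(p):=2^\omega\setminus\bigcup\{s_p(\ell)_{i_j}\mid\ell\in\dom s_p\setminus m\}.
$$
This is a clopen set. Now define
$$
O:=\bigcup\{Z_1(p)\times\cdots\times Z_r(p)\times u\mid
(p,u)\in R\text{ and $p$ is compatible with }q_0\}.
$$
The set $O$ is open. By \eqref{eq:comp} it is definable from $R$, $q_0$ and
$i_1,\ldots,i_r$, so it is coded in $M_\xi$.

\medskip\noindent
{\bf Claim 2.} The set $O$ is dense in $(2^\omega)^{r+n}$.

\begin{proof}[Proof of Claim 2]
Let $v_1,\ldots,v_r\subset2^\omega$ and $v\subset(2^\omega)^n$ be basic open sets.
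Choose $m'\ge m$ with $2^{1-m'}<\mu(v_j)$ for all $j$, and consider the condition
$q':=(s,m',A_0)\le q_0$. By the choice of $R$ there is $(p,u)\in R$ such that
$u\subset v$ and $p$ is compatible with $q'$. Then $p$ is compatible with $q_0$,
and $\dom s_p$ has no element in the interval $[m,m')$. Consequently the
complement of $Z_j(p)$ has measure at most
$$\sum_{\ell\ge m'}2^{-\ell}=2^{1-m'}<\mu(v_j).$$
So $Z_j(p)$ meets $v_j$ for each $j$, and $O$ meets
$v_1\times\cdots\times v_r\times v$.
\end{proof}

By the two Claims there is $(p,u)\in R$ such that $p$ is compatible with $q_0$,
$x\in u$, and $z_j\in Z_j(p)$ for all $j$. The last statement implies that no box
$s_p(\ell)$ with $\ell\ge m$ contains any of the tuples $a^j$. If $m_p\ge m$, then
\eqref{eq:comp} holds for $p$ and $q_0$, and we have just seen that it continues to
hold when $A_0$ is enlarged to $A$. If $m_p<m$, then the criterion is applied with
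the roles of the two conditions exchanged, and it does not involve $A$ at all. In
both cases $p$ is compatible with $q$.
\end{proof}

\subsection{Distinct degrees}

To obtain an $n$-Luzin set of full size we let the preserved set grow during the
iteration.

\begin{thm}\label{thm:separation}
Assume $2^{\aleph_0}=\aleph_1$ and $2^{\aleph_1}=\aleph_2$, and let $n\ge1$. There
is a finite support iteration of $\sigma$-centred forcings which forces that
$2^{\aleph_0}=\aleph_2$, that there is an $n$-Luzin set of size $\aleph_2$, and
that there is no $(n+1)$-Luzin set.
\end{thm}

\begin{proof}
Fix a strongly Luzin set $L_0$ in the ground model. We define a finite support
iteration $(\PP_\alpha\mid\alpha\le\omega_2)$ of $\sigma$-centred forcings of size
at most $\aleph_1$. We write $G_\alpha$ for the generic filter on $\PP_\alpha$ and
$V_\alpha$ for the corresponding extension. All cardinals are preserved, and CH
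holds in $V_\alpha$ for $\alpha<\omega_2$.

At each even stage $\alpha$ we add a Cohen real $c_\alpha$, and for every
$\alpha\le\omega_2$ we put
$$L_\alpha:=L_0\cup\{c_\gamma\mid\gamma<\alpha\text{ even}\}.$$
At each odd stage $\alpha$ a book-keeping function supplies a set
$Y_\alpha\subset2^\omega$ in $V_\alpha$. If in $V_\alpha$ the set $L_\alpha$ is
$n$-Luzin and $Y_\alpha$ is a Luzin set, we force with $\Q(L_\alpha,Y_\alpha)$.
Otherwise we do nothing. As usual, the cardinal arithmetic allows us to arrange
that every set of $\aleph_1$ many reals in $V_{\omega_2}$ is $Y_\alpha$ for some
odd $\alpha$. In $V_{\omega_2}$ we have $2^{\aleph_0}=\aleph_2=|L_{\omega_2}|$.

\medskip\noindent
{\bf Claim.} For all $\alpha\le\omega_2$ the set $L_\alpha$ is $n$-Luzin in
$V_\alpha$.

\begin{proof}[Proof of the Claim]
We use induction on $\alpha$. The case $\alpha=0$ is clear, and the step following
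an odd stage is Proposition~\ref{prp:preserve}. In the remaining cases let
$F\subset(2^\omega)^n$ be closed and nowhere dense in $V_\alpha$. We look for a
countable set $E$ which contains an entry of every injective tuple in
$L_\alpha^n\cap F$. Note that any subset of $F$ which belongs to an intermediate
model is nowhere dense in that model.

Suppose that $\alpha=\beta+1$ with $\beta$ even, and let $\dot F\in V_\beta$ be a
Cohen name for $F$. For each Cohen condition $p$ in the generic filter the set
$$\{x\in L_\beta^n\mid p\Vdash x\in\dot F\}$$
belongs to $V_\beta$ and is contained in $F$. By the inductive hypothesis some
countable set $E_p$ meets all its injective members. The union of $\{c_\beta\}$ and
the countably many sets $E_p$ is as required.

Suppose next that $\alpha$ has countable cofinality, and let $\dot F$ be a
$\PP_\alpha$-name for $F$. For $\beta<\alpha$ consider the set
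$$
S_\beta:=\{x\in L_\beta^n\mid
\text{the quotient }\PP_\alpha/G_\beta\text{ forces }x\in\dot F\}.
$$
It belongs to $V_\beta$ and is contained in $F$, so some countable set $E_\beta$
meets all its injective members. Since supports are finite, each
$x\in L_\alpha^n\cap F$ lies in $S_\beta$ for all sufficiently large
$\beta<\alpha$. We let $E$ be the union of the $E_\beta$ along a countable cofinal
subset of $\alpha$.

Finally suppose that $\alpha$ has uncountable cofinality. Then $F$ is coded in
$V_\beta$ for some $\beta<\alpha$. We argue in $V_\beta$. For each non-empty proper
subset $I$ of $n$ let $F_I$ be the set of those $u\in(2^\omega)^I$ whose section
$F_u\subset(2^\omega)^{n\setminus I}$ has non-empty interior. This set is meagre,
because for each basic open set $b$ the set of all $u$ with $b\subset F_u$ is closed
and nowhere dense. For $I=n$ put $F_I:=F$. By the inductive hypothesis there is a
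countable set $E$ such that none of the sets $F_I$ contains an injective tuple from
$L_\beta\setminus E$.

Now let $x$ be an injective $n$-tuple from $L_\alpha\setminus E$. Let $I$ be the set
of positions at which $x$ has an entry from $L_\beta$, and let $u:=x\uhr I$. If
$I=n$, then $x\notin F$ by the choice of $E$. Otherwise $F_u$ is a closed nowhere
dense set coded in $V_\beta$, where $F_u=F$ if $I$ is empty. The other entries of $x$
are distinct Cohen reals $c_\gamma$ with $\gamma\ge\beta$. By the argument for
Lemma~\ref{lm:generic}(ii) they form a tuple which is generic over $V_\beta$ and
hence avoids $F_u$. So again $x\notin F$.
\end{proof}

It remains to rule out $(n+1)$-Luzin sets in $V_{\omega_2}$. If there were one, then
there would be one of size $\aleph_1$, and it would be $Y_\alpha$ for some odd
$\alpha$. As $\omega_1$ is preserved, $Y_\alpha$ would be a Luzin set already in
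$V_\alpha$. By the Claim we forced with $\Q(L_\alpha,Y_\alpha)$ at this stage. So by
Lemma~\ref{lm:kill} an uncountable family of pairwise disjoint injective
$(n+1)$-tuples from $Y_\alpha$ is meagre in $V_{\alpha+1}$. It stays uncountable and
meagre in $V_{\omega_2}$, which is a contradiction.
\end{proof}

A finite support iteration of $\sigma$-centred forcings has the Knaster property and
therefore preserves all Souslin trees. If we start from the constructible universe,
take $n=1$ and apply Theorem~\ref{thm:field} in the extension, we obtain the
following.

\begin{cor}\label{cor:strongly}
If ZFC is consistent, then it is consistent that there are a Luzin set of size
$2^{\aleph_0}$, a real closed Luzin field and a Souslin tree, while there is no
$2$-Luzin set. In particular, the existence of a Luzin set does not imply the
existence of a strongly Luzin set.
\end{cor}

Table~\ref{diagram} shows the resulting picture. Each entry naming a kind of set
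stands for the assertion that such a set exists, and $\non(\mathcal M)$ is the least
size of a non-meagre set.

\begin{table}[htb]
\begin{center}
\begin{small}
\begin{tabular}{ccccccccc}
CH&&&&&&&&Luzin field\\
$\downarrow$&&&&&&&&$\updownarrow$\\
strongly Luzin&$\longrightarrow$&$\cdots$&$\longrightarrow$&$3$-Luzin&
$\longrightarrow$&$2$-Luzin&$\longrightarrow$&Luzin\\
&&&&&&&&$\downarrow$\\
&&&&&&&&$\non(\mathcal M)=\aleph_1$\\
&&&&&&&&
\end{tabular}
\end{small}
\end{center}
\caption{Implications between existence statements for Luzin sets.}
\label{diagram}
\end{table}

None of the one-way arrows can be reversed. For the arrow leaving CH this is seen by
adding $\aleph_2$ Cohen reals, and for the bottom arrow it is the theorem of Shelah
quoted in the introduction. Theorem~\ref{thm:separation} shows that for no $n$ does
the existence of an $n$-Luzin set imply any of the statements to its left.

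\subsection{Further directions}

We close with three problems that our methods leave open.

\begin{description}
\item[All finite degrees at once]
Suppose that for every $n$ there is an $n$-Luzin set. Is there a strongly Luzin set?
Proposition~\ref{prp:preserve} needs the members of $T$ to be longer than the tuples
whose genericity is preserved, so it cannot protect sets of unbounded degree
simultaneously.

\item[Larger continuum]
The chain of models in Section~\ref{sec:boxes} has to capture all reals, and this
limits our models to $2^{\aleph_0}=\aleph_2$. Is it consistent with
$2^{\aleph_0}>\aleph_2$ that there is a Luzin set but no $2$-Luzin set?

\item[Larger fields]
Lemma~\ref{lm:array} has one column for each of countably many functions, so the field
of Theorem~\ref{thm:field} has size $\aleph_1$. Does a Luzin set of size $\aleph_2$
yield a Luzin group of size $\aleph_2$? The subgroup problem also remains open for the
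more general Luzin sets of \cite{MZ}.
\end{description}

\end{document}
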